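\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Higher Spin Klein Surfaces and Invariant Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $m$-spin bundle on a Klein surface is an $m$-th root of the cotangent bundle together with a real structure.
Natanzon and Pratoussevitch classified and counted these bundles by lifting real Fuchsian groups.
We give a short proof of their results.
The bundles fall into cosets of the $m$-torsion subgroup of a $g$-dimensional torus,
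and twisting along one invariant curve exchanges the even and the odd bundles in every coset but at most one.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a compact connected Riemann surface of genus~$g$ with cotangent bundle~$K$, and let $m>1$.
An {\it $m$-spin bundle} on~$P$ is a holomorphic line bundle~$L$ with $L^m\cong K$.
For even~$m$, its {\it Arf invariant} $\delta\in\{0,1\}$ is the parity of $\dim H^0(P,L^{m/2})$, see~\cite{A}, \cite{Mu},
and $L$ is called even or odd accordingly.
For odd~$m$ one puts $\delta=0$.

A {\it Klein surface} is given by a pair $(P,\tau)$, where $\tau$ is an anti-holomorphic involution of~$P$.
The fixed points of~$\tau$ form disjoint circles $c_1,\dots,c_k$, the {\it ovals}.
An invariant simple closed curve without fixed points is a {\it twist}.
Put $\varepsilon=1$ if $P/\tau$ is orientable and $\varepsilon=0$ if it is not.

A {\it real structure} on a holomorphic line bundle is an anti-holomorphic involution~$\beta$
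which covers~$\tau$ and is antilinear on the fibres.
An {\it $m$-spin bundle on $(P,\tau)$} is an $m$-spin bundle on~$P$ with a real structure.
Let $N$ be the number of those with Arf invariant~$\delta$, up to isomorphisms covering the identity of~$P$.
We prove the following result of Natanzon and Pratoussevitch~\cite{NP16}.
Such bundles exist if and only if
\begin{equation}\label{exist}
  \begin{aligned}
    &g\equiv1\pmod{m/2}&&\text{in the case of even $m$ and $k\ge1$},\\
    &g\equiv1\pmod{m}&&\text{in all other cases},
  \end{aligned}
\end{equation}
and when this condition holds:
\begin{enumerate}[$\bullet$]
\item If $m$ is odd, then $N=m^g$ for $\delta=0$ and $N=0$ for $\delta=1$.
\item If $m$ is even and $k=0$, then $N=m^g/2$.
\item If $m\equiv2\pmod4$ and $\varepsilon=1$, then $N=\frac{m^g}2\big(2^{k-1}+(-1)^{\delta}\big)$.
\item In the remaining cases $N=m^g\cdot2^{k-2}$.
\end{enumerate}
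We also obtain their description of the bundles by real Arf functions and by values on symmetric generating sets
(Section~3 and Theorems~4.9, 4.10 of~\cite{NP16}).
Their assumption $g\ge2$ is not needed.

One condition differs from the list in the introduction of the arXiv version of~\cite{NP16}.
For even~$m$ and $k=0$ that list asks only for $g\equiv1\pmod{m/2}$.
This is not sufficient: for $g=m=2$ a spin bundle has degree~$1$, while without ovals every invariant divisor has even degree.
Condition~\eqref{exist} agrees with Theorem~4.9(1) of the same paper.

The proof in~\cite{NP16} passes from bundles to lifts of real Fuchsian groups into a covering of the isometry group of the hyperbolic plane,
and from lifts to Arf functions.
These are counted using normal forms of real Fuchsian groups, the theory of Arf functions on surfaces with holes~\cite{NP09},
and the action of~$\tau$ on each generator.
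The count below needs none of these steps.
We solve the equation $L^m=K$ in the group of real line bundles, and then follow the Arf invariant along a single oval or twist.
It rests on two classical results, neither of which involves an involution:
the Abel--Jacobi description of $\Pic^0(P)$ and Johnson's formula for the Arf invariant.

Several ingredients are known.
Proposition~\ref{types} is classical, see~\cite{GH}.
For $m=2$ the count by cosets of a torus is due to Gross and Harris~\cite{GH}, see also~\cite[Section~2.2]{DIK}, and it is our model.
For $m=2$ the values on ovals in Lemma~\ref{values} can be found in~\cite{N}, \cite{OT},
and the effect of twisting on the Arf invariant of a real spin structure was studied in~\cite{C}.
We treat Arf functions as winding numbers, following~\cite{J}, \cite{HJ}.
Lemma~\ref{values}(2) is a bundle version of a computation with glide reflections in~\cite{NP16},
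and the cancellation in section~\ref{symm} is taken from there.
Divisors were used in~\cite{AN} to count invariant $m$-spin bundles supported on the branch points of hyperelliptic surfaces.
The contribution of this paper is a short argument which covers all~$m$ and all Klein surfaces together.
Every fact about real bundles that it uses is proved below.

In section~\ref{sec-bundles} we find all $m$-spin bundles on $(P,\tau)$.
In section~\ref{sec-arf} we evaluate their Arf functions on invariant curves.
The main theorems are deduced in section~\ref{sec-main}.

\section{Real Line Bundles}\label{sec-bundles}

\subsection{Flat Bundles and Invariant Cycles}

For $x\in H_1(P,\R)$ let $E_x$ be the flat line bundle whose parallel transport around a loop~$c$ is $\exp(2\pi i\,x\cdot c)$,
where $x\cdot c$ is the intersection number.
We use the Abel--Jacobi theorem in the following form, see~\cite{Gu}:
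the map $x\mapsto E_x$ identifies the torus $H_1(P,\R)/H_1(P,\Z)$ with the group $\Pic^0(P)$ of line bundles of degree zero,
and $\cO(D)\in\Pic^0(P)$ depends continuously on the points of the divisor~$D$.

Since $\tau$ reverses the orientation, $\tau x\cdot\tau y=-x\cdot y$.
Hence both eigenspaces of~$\tau$ in $H_1(P,\R)$ are isotropic, so both have dimension~$g$.
Let $V$ be the fixed subspace.
It is defined over~$\mathbb Q$, so $\Lambda=V\cap H_1(P,\Z)$ is a lattice of rank~$g$ in~$V$.
For a line bundle~$L$ put $L^\tau=\overline{\tau^*L}$.
Then
$$\cO(D)^\tau\cong\cO(\tau D)\quad\text{and}\quad E_x^\tau\cong E_{\tau x},$$
the latter because $-x\cdot\tau c=\tau x\cdot c$.

\subsection{Types of Real Bundles}

A {\it lift} of~$\tau$ to a line bundle~$L$ is an anti-holomorphic bijection $\beta:L\to L$ which covers~$\tau$ and is antilinear on the fibres.
A lift exists if and only if $L^\tau\cong L$.
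Automorphisms of~$L$ are constants, so any two lifts are proportional and $\beta^2$ is a constant.
We call $L$ {\it real} if it has a real structure, that is, a lift with $\beta^2=1$.

\begin{lem}\label{real}
A line bundle has at most one real structure up to isomorphism.
It has one if and only if it is isomorphic to $\cO(D)$ for a divisor with $\tau D=D$.
\end{lem}

\begin{proof}
If $\beta$ and $\lambda\beta$ are involutions, then $|\lambda|=1$, and multiplication by~$\sqrt\lambda$ conjugates $\beta$ to~$\lambda\beta$.
Let $s\ne0$ be a meromorphic section and $s'=\beta\circ s\circ\tau$.
One of the invariant sections $s+s'$ and $i(s-s')$ is non-zero, and its divisor is invariant.
Conversely, if $\tau D=D$, then $f\mapsto\overline{f\circ\tau}$ gives a real structure on~$\cO(D)$.
\end{proof}

\begin{mydef}
Let $L$ be real.
Over an oval~$c_j$ the fixed vectors of~$\beta$ form a cylinder or a M\"obius band, and we put $w_j=0$ or $w_j=1$ respectively.
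The {\it type} of~$L$ is $(\deg L,w)\in\Z\times(\Z/2\Z)^k$, where $w=(w_1,\dots,w_k)$.
\end{mydef}

The type is additive under tensor products.
Along an oval, an invariant meromorphic section changes sign exactly at its zeros and poles of odd order.
So for $L=\cO(D)$ with $\tau D=D$, the number $w_j$ is the parity of the degree of the part of~$D$ on~$c_j$.
The bundle~$K$ has the real structure $(\beta_K\omega)(d\tau(v))=\overline{\omega(v)}$.
Its fixed vectors over an oval form the cotangent bundle of a circle, so $K$ has type $(2g-2,0)$.

\begin{prop}\label{types}
A pair $(r,w)$ is the type of a real bundle if and only if $r\equiv\sum w_j\pmod2$.
The real bundles of type zero are exactly the $E_x$ with $x\in V$.
\end{prop}

\begin{proof}
The group of invariant divisors is generated by the pairs $p+\tau p$ and by the points of the ovals.
A pair has type $(2,0)$ and a point of~$c_j$ has type $(1,e_j)$, where $e_j$ is the $j$-th unit vector.
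This proves the first claim.

Let $x\in V$ and write $E_{x/2}=\cO(D)$.
Then $E_x=E_{x/2}\otimes E_{x/2}^\tau=\cO(D+\tau D)$ is real of type zero.

Conversely, let $D$ be an invariant divisor of type zero.
On each oval slide all points of~$D$ to one point~$p$.
The multiplicity at~$p$ is then even and $2p=p+\tau p$, so the divisor has become an integer combination of pairs.
Now slide all pairs to one pair.
Since $\deg D=0$, nothing is left.
Thus there is a path of invariant divisors~$D_t$ with $D_0=0$ and $D_1=D$.
Write $\cO(D_t)=E_{x_t}$ with $x_t$ continuous and $x_0=0$.
The class $\tau x_t-x_t$ is integral and continuous in~$t$, so it is zero.
Hence $x_1\in V$.
\end{proof}

\subsection{Real Roots of the Cotangent Bundle}

By Lemma~\ref{real}, the $m$-spin bundles on $(P,\tau)$ are the real solutions of $L^m=K$ in $\Pic(P)$.
We call the set of solutions of one type a {\it family}.

\begin{prop}\label{families}
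There is an $m$-spin bundle~$L$ of type $(r,w)$ on $(P,\tau)$ if and only if
\begin{equation}\label{adm}
  mr=2g-2,\qquad mw=0,\qquad r\equiv w_1+\dots+w_k\pmod2.
\end{equation}
Its family consists of the $m^g$ distinct bundles $L\otimes E_{x/m}$ with $x\in\Lambda/m\Lambda$.
\end{prop}

\begin{proof}
The conditions are necessary by additivity and Proposition~\ref{types}.
If they hold, take a real bundle~$M$ of type $(r,w)$.
Then $K\otimes M^{-m}$ has type zero, so it equals $E_y$ with $y\in V$, and $L=M\otimes E_{y/m}$ is a solution of type $(r,w)$.
The others differ from~$L$ by the $m$-torsion points of the torus $V/\Lambda$.
\end{proof}

\section{Arf Functions}\label{sec-arf}

\subsection{Arf Functions as Winding Numbers}

Let $L$ be an $m$-spin bundle on~$P$.
Fix an identification $L^m=K$ and put $\zeta=\exp(2\pi i/m)$.
All curves are smooth, simple and closed, and are parametrised by immersions $c:\R\to P$ of period~$1$.

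\begin{mydef}
A {\it root along}~$c$ is a continuous choice of vectors $u(t)\in L_{c(t)}$, $t\in\R$,
such that the covector $u(t)^m$ takes the value~$1$ on~$\dot c(t)$.
It exists and is unique up to a constant power of~$\zeta$.
The {\it $m$-Arf function} $\sigma=\sigma_L$, with values in $\Z/m\Z$, is defined by
$$u(t+1)=\zeta^{\sigma(c)}u(t).$$
\end{mydef}

The value $\sigma(c)$ is independent of the identification $L^m=K$, is invariant under isotopy, and changes sign when $c$ is reversed.
The $m$-spin bundles on~$P$ are the $L\otimes E_{x/m}$ with $x\in H_1(P,\Z)$.
Multiplying a root by a parallel section of~$E_{x/m}$ gives
\begin{equation}\label{twisting}
  \sigma_{L\otimes E_{x/m}}(c)=\sigma_L(c)+x\cdot c.
\end{equation}
Since the intersection form is unimodular, $\sigma_L$ determines~$L$.

\begin{rem}
For $g\ge2$ these are the $m$-Arf functions of~\cite{NP09}, \cite{NP16}.
There $P=\mathbb H/\Gamma$, and a bundle is encoded by $m$-th roots of the derivatives of the elements of~$\Gamma$.
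If the root for $\gamma(z)=\lambda z$, $\lambda>1$, is $\lambda^{1/m}\zeta^s$, then the geodesic $c(t)=i\lambda^t$ is given the value~$s$.
On the corresponding root of~$K$, the element $\gamma$ acts by $(z,v)\mapsto(\lambda z,\lambda^{-1/m}\zeta^{-s}v)$.
A root along~$c$ is $u(t)=(i\lambda^t,\mathrm{const}\cdot\lambda^{-t/m})$, so $u(t+1)=\zeta^s\gamma u(t)$ and $\sigma(c)=s$.
\end{rem}

A {\it canonical system} consists of $g$ pairs of curves $(a_i,b_i)$ such that the two curves of a pair cross once and different pairs are disjoint.
The following theorem is proved in~\cite{J} for $m=2$.
It applies to every even~$m$, because $u^{m/2}$ is a root for $L^{m/2}$, so that the Arf function of $L^{m/2}$ is $\sigma_L$ modulo~$2$.

\begin{thm}[Johnson]\label{johnson}
Let $m$ be even.
There is a function $q:H_1(P,\Z/2\Z)\to\Z/2\Z$ with $q(x+y)=q(x)+q(y)+x\cdot y$ such that $q(c)\equiv1-\sigma(c)$ for every curve~$c$.
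For every canonical system,
\begin{equation}\label{arf}
  \delta\equiv\sum_{i=1}^g(1-\sigma(a_i))(1-\sigma(b_i))\pmod2.
\end{equation}
\end{thm}

In~\cite{NP16}, formula~\eqref{arf} serves as the definition of~$\delta$.

\subsection{Values on Ovals and Twists}

The complement of the ovals in~$P$ is the orientation covering of the interior of~$P/\tau$.
If $\varepsilon=0$, this interior contains a one-sided curve, and its pre-image is a twist.
If $\varepsilon=1$, the ovals cut~$P$ into two halves interchanged by~$\tau$; in particular $k\ge1$.

A lift~$\beta$ of~$\tau$ to an $m$-spin bundle is {\it normalised} if $\beta^{\otimes m}=\beta_K$.
Any lift can be normalised by a constant factor.
For an involution this factor has modulus~$1$, so a real structure remains a real structure.

\begin{lem}\label{values}
Let $\beta$ be a normalised lift of~$\tau$ to an $m$-spin bundle on~$P$.
\begin{enumerate}[(1)]
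\item For every curve~$c$ we have $\sigma(\tau c)=-\sigma(c)$.
\item If $c$ is a twist, then $\beta^2=\zeta^{\sigma(c)}$.
\item If $c_j$ is an oval, then $\beta^2=1$ and $\zeta^{\sigma(c_j)}=(-1)^{w_j}$.
\end{enumerate}
In particular, for an $m$-spin bundle on $(P,\tau)$ we have $\sigma=0$ on twists and $\sigma(c_j)=w_jm/2$ on ovals.
\end{lem}

\begin{proof}
If $u$ is a root along~$c$, then $\beta u$ is a root along~$\tau c$.
As $\beta$ is antilinear, this gives~(1).

Parametrise a twist so that $\tau c(t)=c(t+\frac12)$.
Then $\beta u(t)=\lambda u(t+\frac12)$ with a constant root of unity~$\lambda$, and so
$$\beta^2u(t)=\bar\lambda\lambda\,u(t+1)=\zeta^{\sigma(c)}u(t).$$

On an oval we have $\beta u=\lambda u$, so $v=\sqrt\lambda\,u$ is fixed by~$\beta$ and $\beta^2=1$.
The vectors $v(0)$ and $v(1)=\zeta^{\sigma(c_j)}v(0)$ lie on the same real line.
Hence $\zeta^{\sigma(c_j)}=\pm1$, with the minus sign exactly for a M\"obius band.
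\end{proof}

\subsection{Symmetric Systems}\label{symm}

\begin{mydef}
Suppose that the ovals $c_1,\dots,c_k$, together with disjoint twists $c_{k+1},\dots,c_n$, cut~$P$ into two halves $P_1$ and $\tau P_1$ of genus~$h$.
Then $g=2h+n-1$.
A {\it symmetric system} is a canonical system of the form
$$(a_i,b_i),\ (a_i',b_i')\quad(1\le i\le h),\qquad(c_j,d_j)\quad(1\le j<n),$$
where $a_i$, $b_i$ lie in~$P_1$ and $a_i'$, $b_i'$ are the curves $\tau a_i$, $\tau b_i$ reversed.
\end{mydef}

To construct one, take $a_i$, $b_i$ on the handles of~$P_1$, and form $d_j$ from two arcs joining $c_j$ to~$c_n$, one in each half.
The symmetric generating sets of~\cite{NP16} are freely homotopic to such systems.
For the count we only need the case $\varepsilon=1$, $n=k$.

For an $m$-spin bundle on $(P,\tau)$, Lemma~\ref{values}(1) gives $\sigma(a_i')=\sigma(a_i)$ and $\sigma(b_i')=\sigma(b_i)$.
So for even~$m$ the contributions of the two halves to~\eqref{arf} cancel, and
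\begin{equation}\label{arf-symm}
  \delta\equiv\sum_{j=1}^{n-1}(1-\sigma(c_j))(1-\sigma(d_j))\pmod2.
\end{equation}

\section{Enumeration and Classification of Higher Spin Bundles}\label{sec-main}

\subsection{Enumeration}

Call a family {\it exceptional} if $\varepsilon=1$, $m\equiv2\pmod4$ and $w=(1,\dots,1)$.

\begin{prop}\label{parity}
Let $m$ be even.
All bundles in an exceptional family are even.
In any other family exactly half of the bundles are even.
\end{prop}

\begin{proof}
In an exceptional family $\sigma(c_j)=m/2$ is odd on all ovals, so $\delta=0$ by~\eqref{arf-symm}.

For any other family, Lemma~\ref{values} provides an invariant curve~$c$ such that $\sigma(c)$ is even for all its members:
a twist if $\varepsilon=0$, and an oval with even $w_jm/2$ if $\varepsilon=1$.
The involution preserves the orientation of~$c$, so the class of~$c$ lies in~$\Lambda$, and $L\mapsto L\otimes E_{c/m}$ permutes the family.
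Since $q(c)=1$, the curve~$c$ does not separate~$P$, so there is a canonical system with $a_1=c$.
By~\eqref{twisting}, the permutation changes $\sigma(b_1)$ by~$\pm1$ and preserves the other values on this system.
By~\eqref{arf}, it exchanges even and odd bundles.
\end{proof}

\begin{thm}\label{count}
A Klein surface carries $m$-spin bundles if and only if \eqref{exist} holds.
In that case the numbers~$N$ are those listed in the introduction.
\end{thm}

\begin{proof}
Each family has $m^g$ members, so we count the solutions of~\eqref{adm}.

If $m$ is odd or $k=0$, then $w=0$, and $r=(2g-2)/m$ must be an even integer.
So there is one family if $m$ divides $g-1$ and none otherwise.
For even~$m$ it is not exceptional, since $k=0$ forces $\varepsilon=0$, and hence $N=m^g/2$.

If $m$ is even and $k\ge1$, then $r$ must be an integer and $w$ is subject to one parity condition.
So there are $2^{k-1}$ families if $m/2$ divides $g-1$ and none otherwise.
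Unless $\varepsilon=1$ and $m\equiv2\pmod4$, none is exceptional, and $N=m^g\cdot2^{k-2}$.
If $\varepsilon=1$ and $m\equiv2\pmod4$, then $r\equiv g-1\equiv k\pmod2$, because $g=2h+k-1$.
Hence $w=(1,\dots,1)$ satisfies~\eqref{adm}, exactly one family is exceptional, and there are $m^g$ more even bundles than odd ones.
This gives $N=\frac{m^g}2(2^{k-1}+(-1)^\delta)$.
\end{proof}

\subsection{Classification by Real Arf Functions}

As in~\cite{NP16}, an $m$-Arf function on~$P$ is called {\it real} if $\sigma(\tau c)=-\sigma(c)$ for all curves~$c$ and $\sigma$ vanishes on all twists.

\begin{thm}\label{class}
The map $L\mapsto\sigma_L$ is a bijection from the $m$-spin bundles on $(P,\tau)$ to the real $m$-Arf functions.
On a symmetric system, a real $m$-Arf function satisfies
$$\sigma(a_i')=\sigma(a_i),\qquad\sigma(b_i')=\sigma(b_i),\qquad\sigma(c_j)=0\quad(j>k),$$
and its values $\gamma_j=\sigma(c_j)$ on the ovals satisfy
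\begin{equation}\label{gamma}
  2\gamma_1=\dots=2\gamma_k=0,\qquad\gamma_1+\dots+\gamma_k=1-g\quad\text{in }\Z/m\Z.
\end{equation}
Conversely, any solution of~\eqref{gamma}, together with arbitrary values on the $g$ curves $a_i$, $b_i$, $d_j$,
comes from exactly one real $m$-Arf function.
For even~$m$ its Arf invariant is given by~\eqref{arf-symm}.
\end{thm}

\begin{proof}
If $L$ is real, then $\sigma_L$ is real by Lemma~\ref{values}.
The map is injective by~\eqref{twisting} and Lemma~\ref{real}.
Now suppose that $\sigma_L$ is real.
The tautological antilinear map $L\to L^\tau$ over~$\tau$ takes roots along~$\tau c$ to roots along~$c$,
so $\sigma_{L^\tau}(c)=-\sigma_L(\tau c)=\sigma_L(c)$.
Hence $L^\tau\cong L$, and $\tau$ has a normalised lift~$\beta$ to~$L$.
There is always an oval or a twist, so $\beta^2=1$ by Lemma~\ref{values}.
Thus the map is bijective.

The equations for $a_i'$, $b_i'$ and the twists hold by definition.
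The solutions of $2\gamma_j=0$ are $\gamma_j=w_jm/2$ with $w_j\in\{0,1\}$ and $mw_j$ even.
The last equation in~\eqref{gamma} then reads $m\sum w_j\equiv2-2g\pmod{2m}$.
It says that $r=(2g-2)/m$ is an integer of the same parity as $\sum w_j$.
So \eqref{gamma} is equivalent to~\eqref{adm}, and by Lemma~\ref{values} its solutions label the families.

The classes $b_i+\tau b_i$, $a_i+\tau a_i$ and $c_j$ ($j<n$) lie in~$\Lambda$.
They have intersection number~$\pm1$ with $a_i$, $b_i$ and $d_j$ respectively, and zero with the rest of these $g$ curves.
By~\eqref{twisting}, all $m^g$ sets of values on these curves occur in each family.
The family has $m^g$ members, so each set occurs once.
\end{proof}

\begin{rem}
Within a family, each choice of the values $\sigma(d_j)$ is made by $m^{2h}$ bundles.
So, for even~$m$, Proposition~\ref{parity} says that the sum~\eqref{arf-symm} is even for all $m^{n-1}$ choices in an exceptional family,
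and for half of them in any other family.
This is Theorem~4.9(5) of~\cite{NP16}.
\end{rem}

\end{document}
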